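\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\TTT{\mathbb T^3}
\def\Wwu{\mathcal W^{wu}}
\def\Wsu{\mathcal W^{su}}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\Pl{\mathcal P}
\def\lsu{\lambda^{su}}
\def\Jsu{J^{su}}
\def\Jwu{J^{wu}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem{q}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Pathological foliations]{Pathological foliations on the 3-torus:
a short proof of Gogolev's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gogolev proved that the central foliation of a volume preserving
partially hyperbolic Anosov diffeomorphism of the 3-torus is absolutely
continuous exactly when all periodic orbits have the same strong
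unstable exponent. We give a short proof that compares how often orbits
visit two boxes.
\end{abstract}
\maketitle

\section{Introduction}

A foliation with smooth leaves is called \emph{pathological} if some set
of full volume is a null set inside every leaf. In the earliest example,
due to Katok and described by Milnor~\cite{Mil}, such a set is singled
out by the frequencies with which orbits visit a given region. Shub and
Wilkinson~\cite{SW} found open sets of partially hyperbolic
diffeomorphisms with pathological central foliations by circles, and
Hirayama and Pesin~\cite{HP} treated compact leaves of any dimension.
Open sets of examples with non-compact leaves, close to a hyperbolic
automorphism of $\TTT$, were found in~\cite{GG,SX}.

Gogolev~\cite{G} settled the Anosov case on $\TTT$. He showed that the
central foliation is absolutely continuous if and only if the strong
unstable periodic data are constant, so absolute continuity fails on an
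open and dense set. The hard implication is proved in~\cite{G} in three
stages. First, the Pesin--Sinai construction~\cite{PS} shows that
conditional densities, if they exist, are continuous. Second, the
central holonomy inside unstable leaves is shown to be Lipschitz. Third,
the Lipschitz property is contradicted by an estimate that combines two
nearly extremal periodic orbits, an adapted metric, H\"older continuity
of the conjugacy and the rate at which central leaves become dense.
Later papers apply the theorem~\cite{V,MT} or adapt this
estimate~\cite{GS}; we are not aware of a different proof.

Our proof needs none of these stages. It rests on one observation:
\emph{a long central arc that crosses a small box also crosses the copy
of that box shifted along the central leaves}. If the arc equidistributes,
the volumes of the two boxes must therefore be roughly proportional to
their central lengths. But volume divided by central length is the
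reciprocal of the strong unstable derivative, up to a bounded factor.
The same relation gives the converse implication. We use no holonomy
maps, and the only extra input is the classical Volume Lemma, which
holds for all $C^2$ Anosov diffeomorphisms and does not involve the
central foliation.

Several ideas are inherited. Iterating a positive length set of generic
points, comparing two boxes on the same central leaves, and using the
Livshits Theorem for the converse all occur in~\cite{G}, as does the
growth argument in our appendix. Counting visits goes back to Katok's
example. Micena and Tahzibi~\cite[proof of Theorem~B]{MT} spread a bound
on derivatives from a dense leaf to the whole torus, as we do at the end
of the proof of Lemma~\ref{lemma_path}.

\section{Preliminaries}

We write $m$ for the normalized Riemannian volume on $\TTT$ and $d$ for
the distance.

\begin{definition}
A diffeomorphism $f$ of $\TTT$ is \emph{partially hyperbolic} if
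$T\TTT$ is a direct sum of three $Df$-invariant line fields and there
are positive constants $C$ and
$\nu_-<\nu_+<\mu_-<\mu_+<\lambda_-<\lambda_+$, with $\nu_+<1<\lambda_-$,
such that
$$
C^{-1}\theta_-^n\le\|Df^nv\|\le C\theta_+^n,\qquad n>0,
$$
for unit vectors $v$ in the first, second and third line field, with
$\theta=\nu,\mu,\lambda$ respectively.
\end{definition}

Consider a foliation by $C^1$ curves. The length of a Borel subset $Y$
of a leaf is denoted by $|Y|$. If $X=\bigcup_{q\in T}\Pl(q)$ is a domain
made of plaques through a transversal $T$, then Rokhlin's Theorem gives
an essentially unique disintegration $m|_X=\int_T m_q\,d\hat m(q)$. Here
$\hat m$ is the projection of $m|_X$ to $T$ and $m_q$ is a probability
measure on $\Pl(q)$.

\begin{definition}
The foliation is \emph{absolutely continuous} if, for every such $X$,
the measure $m_q$ is absolutely continuous with respect to length for
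$\hat m$-almost every $q$.
\end{definition}

By uniqueness, the conditional measures of two domains agree on their
overlap up to normalization. So it is enough to test a family of domains
whose interiors cover $\TTT$. If the foliation is absolutely continuous,
a Borel set of zero length in every leaf has zero volume. Hence a
pathological foliation is not absolutely continuous.

Now let $f$ be a $C^2$ volume preserving partially hyperbolic
diffeomorphism of $\TTT$ which is Anosov with two-dimensional unstable
bundle. Denote its three line fields by $E^s$, $E^{wu}$, $E^{su}$; the
unstable bundle is $E^{wu}\oplus E^{su}$. For $n\ge0$ and
$\sigma=wu,su$ put
\begin{gather*}
J^\sigma_n(x)=\|Df^n(x)|_{E^\sigma}\|,\\
B_n(x,\varepsilon)=\{y:\ d(f^ix,f^iy)\le\varepsilon
\text{ for }0\le i\le n\}.
\end{gather*}
The notation $a\asymp b$ means that $a/b$ lies between two positive
constants that depend only on $f$ and on choices fixed once and for all.
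We use the following published results, in which $\varepsilon_0>0$ is a
small constant.

\smallskip
\noindent\emph{Ergodicity}~\cite{Bow}. The volume $m$ is ergodic.
Therefore the Borel set of generic points
$$
G=\Big\{x:\ \frac1N\sum_{k=0}^{N-1}\delta_{f^kx}\to m
\text{ weakly}\Big\}
$$
has full volume.

\smallskip
\noindent\emph{Bounded distortion.} For $\sigma=wu,su$,
\begin{equation}\label{dist}
J^\sigma_n(y)\asymp J^\sigma_n(x)\quad\text{whenever }
y\in B_n(x,\varepsilon_0).
\end{equation}
Indeed, $E^\sigma$ is H\"older continuous~\cite{Pes}, and $d(f^ix,f^iy)$
is exponentially small in $\min(i,n-i)$~\cite[Section~6.4]{KH}.

\smallskip
\noindent\emph{Volume Lemma} (Bowen and Ruelle~\cite{BR},
\cite[Lemma~4.7]{Bow}). For each fixed
$\varepsilon\in(0,\varepsilon_0]$, the volume of $B_n(x,\varepsilon)$ is
comparable to the reciprocal of the unstable Jacobian of $f^n$ at $x$,
uniformly in $x$ and $n$. The angle between $E^{wu}$ and $E^{su}$ is
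bounded below, so this reads
\begin{equation}\label{vol}
m(B_n(x,\varepsilon))\asymp\frac1{\Jwu_n(x)\,\Jsu_n(x)}.
\end{equation}

\smallskip
\noindent\emph{Livshits Theorem}~\cite[Theorem~19.2.1]{KH}. A H\"older
function whose sum over every periodic orbit vanishes equals
$u\circ f-u$ for some continuous $u$.

\smallskip
\noindent\emph{Theorem of Brin, Burago and Ivanov}~\cite{BBI}. The line
field $E^{wu}$ is uniquely integrable; its foliation $\Wwu$ is the
\emph{central} foliation. The lift to $\mathbb R^3$ of the foliation
$\Wsu$ tangent to $E^{su}$ is quasi-isometric: for some $Q$, the
distance along a leaf between any two of its points $x,y$ is at most
$Q|x-y|+Q$.

\section{Formulation of the result}

Fix $r\ge2$ and an automorphism $L$ of $\TTT$ with eigenvalues
$0<\nu<1<\mu<\lambda$ and corresponding eigenvectors $e_1,e_2,e_3$. Let
$\U$ consist of the $m$-preserving $C^r$ diffeomorphisms $f$ that are
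Anosov, partially hyperbolic, and satisfy $h\circ f=L\circ h$ for some
homeomorphism $h$ homotopic to the identity. By structural stability and
persistence of partial hyperbolicity, $\U$ is $C^1$-open among
$m$-preserving $C^r$ diffeomorphisms. For a point $x$ of period $p$ put
$\lsu(x)=\Jsu_p(x)^{1/p}$, and let
$$
\V=\{f\in\U:\ \lsu\text{ is not constant on the periodic points of }f\}.
$$

\begin{theoremA}
The set $\V$ is $C^1$-open and $C^r$-dense in $\U$. For $f\in\U$, the
foliation $\Wwu$ fails to be absolutely continuous if and only if
$f\in\V$. Moreover, if $f\in\V$ then the full volume set $G$ has zero
length in every leaf of $\Wwu$.
\end{theoremA}

We will also see that the common value of $\lsu$ for $f\notin\V$ is
$\lambda$. The following known fact~\cite{GG,G} supplies the coordinates
in which we work. It is proved in the appendix.

\begin{prop}\label{prop_lines}
For $f\in\U$, the conjugacy $h$ maps each leaf $\Wwu(x)$ onto the line
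$h(x)+\mathbb Re_2$, homeomorphically in the leaf topologies.
\end{prop}

These lines are dense in $\TTT$. Indeed, the closure of $\mathbb Re_2$
is an $L$-invariant subtorus. The characteristic polynomial of $L$ is a
cubic without rational roots, hence irreducible over $\mathbb Q$, so
this subtorus is $\TTT$.

\section{Related questions}

We do not address the following two questions. The first asks for a
quantitative form of the last assertion of Theorem~A.

\begin{q}
For $f\in\V$, how large can the Hausdorff dimension of
$G\cap\Wwu(x)$ be?
\end{q}

In~\cite[Section~4]{G} the passage through Lipschitz holonomy is named
as the obstacle to treating strong unstable bundles of higher dimension.
Our argument sees only the Jacobian along $E^{su}$, which suggests the
following version of the question posed there.

\begin{q}
For volume preserving perturbations of an irreducible hyperbolic
automorphism of $\mathbb T^d$, is the weak unstable foliation absolutely
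continuous exactly when the logarithm of the strong unstable Jacobian is
cohomologous to a constant?
\end{q}

\section{Outline of the proof}

We dispose of openness and density first. Periodic points of $f\in\U$
are hyperbolic, so they persist under $C^1$ perturbations. The number
$\lsu(x)^p$ is the spectral radius of $Df^p(x)$ and varies continuously.
Hence $\V$ is $C^1$-open.

Let $f\in\U\setminus\V$. Near the fixed point $a=h^{-1}(0)$ choose
smooth coordinates centered at $a$ in which $m$ is Lebesgue measure and
$Df(a)$ is diagonal, with $E^{su}(a)$ as the third axis. Let $H$ be a
smooth function that equals $x_2x_3$ near $a$, and whose support lies in
the chart and misses some periodic orbit. The flow $g_s$ of the vector
field $(0,-\partial_3H,\partial_2H)$ preserves $m$. For small $s$,
passing from $f$ to $g_s\circ f$ multiplies $\lsu(a)$ by $e^s$ and
changes nothing along that periodic orbit. So $g_s\circ f\in\V$ for
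small $s\ne0$, and $\V$ is $C^r$-dense.

The rest of Theorem~A is contained in two lemmas about $f\in\U$.

\begin{lemma}\label{lemma_path}
If $G$ has positive length in some leaf of $\Wwu$, then $f\notin\V$.
\end{lemma}

\begin{lemma}\label{lemma_ac}
If $f\notin\V$, then $\Wwu$ is absolutely continuous.
\end{lemma}

Both come from estimate~\eqref{box} below, which says that the volume of
a dynamical box divided by its central length is comparable to
$1/\Jsu_n$. In Lemma~\ref{lemma_path}, counting visits shows that this
quantity changes by a bounded factor along local central leaves, and
hence on the whole torus. In Lemma~\ref{lemma_ac} it is known to be
essentially constant, so volume is distributed along the leaves in the
same way as length.

\section{Proofs}

Use $h$ to transport the translations of the torus: for
$v\in\mathbb R^3$ and $t\in\mathbb R$ put
$$
x\oplus v=h^{-1}(h(x)+v),\qquad \phi^t(x)=x\oplus te_2 .
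$$
Then $f(x\oplus v)=f(x)\oplus Lv$, and in particular
$f\circ\phi^t=\phi^{\mu t}\circ f$. By Proposition~\ref{prop_lines} the
orbits of the flow $\phi$ are the central leaves. An \emph{arc of span
$\tau$} is a set $\{\phi^tx:t\in I\}$, where $I$ is an interval of
length $\tau>0$.

We write vectors in the basis $e_1,e_2,e_3$, and $\|v\|$ now denotes the
maximum norm in this basis. Take the eigenvectors so short that, for
every $x$, the map $v\mapsto x\oplus v$ is injective on
$\{\|v\|\le2\lambda\}$ and sends this set into the
$\varepsilon_0$-neighborhood of $x$.

An \emph{$n$-box centered at $x$} is a set
$R=x\oplus(I_1\times I_2\times I_3)$, where the $I_j$ are intervals with
midpoint $0$, with or without their endpoints, of lengths
$$
c_1,\quad c_2\mu^{-n},\quad c_3\lambda^{-n},
\qquad c_1,c_2,c_3\in[1/2,1].
$$
It is the disjoint union of the arcs
$x\oplus(\{s\}\times I_2\times\{u\})$, which we call its \emph{fibers}.
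The next lemma restates \eqref{dist} and \eqref{vol} in these terms.

\begin{lemma}
If $\gamma,\gamma'$ are subarcs of an arc of span at most $2$ and
$k\ge0$, then
\begin{equation}\label{ratio}
\frac{|f^{-k}\gamma|}{|f^{-k}\gamma'|}\asymp\frac{|\gamma|}{|\gamma'|}.
\end{equation}
If $R$ is an $n$-box centered at $x$ and $\gamma$ is any fiber of $R$,
then
\begin{equation}\label{box}
m(R)\asymp\frac{|\gamma|}{\Jsu_n(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Spans decrease under $f^{-1}$. So any two points $z,z'$ of an arc of
span at most $2$ satisfy $f^{-k}z'\in B_k(f^{-k}z,\varepsilon_0)$.
By~\eqref{dist} the derivative of $f^{-k}$ along the arc is constant up
to a bounded factor. This gives~\eqref{ratio}.

By uniform continuity of $h$, fix $\varepsilon_1\in(0,\varepsilon_0]$
such that $d(x,y)\le\varepsilon_1$ implies $y=x\oplus v$ with
$\|v\|<1/4$. Then
$$
B_n(x,\varepsilon_1)\subset R\subset B_n(x,\varepsilon_0).
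$$
The second inclusion holds because $\|L^iv\|\le1/2$ for
$v\in I_1\times I_2\times I_3$ and $0\le i\le n$. For the first, take
$y\in B_n(x,\varepsilon_1)$ and write $f^iy=f^ix\oplus v_i$ with
$\|v_i\|<1/4$. Injectivity gives $v_{i+1}=Lv_i$. Thus $\|v_0\|<1/4$ and
$\|L^nv_0\|<1/4$, so $y\in R$.

An arc with span in $[1/2,1]$ has length $\asymp1$. Indeed, its
endpoints are more than $\varepsilon_1$ apart, and by uniform continuity
of $\phi$ it splits into boundedly many pieces that lie in plaques of a
fixed finite foliation atlas. The arc $f^n\gamma$ has such a span, so
\eqref{dist} gives $|\gamma|\asymp1/\Jwu_n(x)$. Now \eqref{box} follows
from~\eqref{vol} and the two inclusions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_path}]
We first find a constant $K$ such that
\begin{equation}\label{local}
\Jsu_n(\phi^tx)\le K\Jsu_n(x)\qquad
\text{for all }x\in\TTT,\ n\ge0,\ |t|\le1.
\end{equation}
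Fix $x$, $n$ and $t$. Let $A$ be an open $n$-box centered at $x$, and
let $A'$ be the closure of $\phi^tA$. It is a closed $n$-box centered at
$\phi^tx$. For a fiber $\gamma$ of $A$, the arc $\gamma'=\phi^t\gamma$
is a fiber of $A'$ with its endpoints removed, and $\gamma\cup\gamma'$
lies in an arc of span at most $2$. By \eqref{ratio} and \eqref{box},
\begin{equation}\label{pair}
|f^{-k}\gamma|\le\kappa\,|f^{-k}\gamma'|\quad\text{for all }k\ge0,
\qquad\text{where }
\kappa=K\,\frac{m(A)\,\Jsu_n(x)}{m(A')\,\Jsu_n(\phi^tx)}
\end{equation}
and $K$ does not depend on $x,n,t,k$ or $\gamma$.

By hypothesis and inner regularity, some bounded central arc contains a
compact set $Y\subset G$ with $|Y|>0$. The compact sets
$$
Y_k=\{\phi^sz:\ z\in Y,\ |s|\le2\mu^{-k}\}
$$
decrease to $Y$, so $|Y_k\setminus Y|\to0$. If $f^{-k}\gamma$ meets $Y$,
then $f^{-k}\gamma'\subset Y_k\cap f^{-k}A'$, and different fibers
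$\gamma$ give disjoint arcs $f^{-k}\gamma'$. Summing \eqref{pair} over
these fibers, we get
$$
|Y\cap f^{-k}A|\le
\kappa\big(|Y\cap f^{-k}A'|+|Y_k\setminus Y|\big).
$$
Average over $0\le k<N$ and let $N\to\infty$. Every point of $Y$ is
generic. So it visits the open set $A$ with lower frequency at least
$m(A)$, and the closed set $A'$ with upper frequency at most $m(A')$.
Fatou's Lemma, applied on each side, gives
$$
m(A)\,|Y|\le\kappa\,m(A')\,|Y|.
$$
After cancellation this is~\eqref{local}.

Now let $a=h^{-1}(0)$ and $z\in\Wwu(a)$. Since $a$ is fixed, for large
$k$ the point $w=f^{-k}z$ has the form $\phi^ta$ with $|t|\le1$. By
\eqref{local}, used for both $t$ and $-t$, we have
$K^{-1}\le\Jsu_j(w)/\lsu(a)^j\le K$ for all $j\ge0$. As
$\Jsu_n(z)=\Jsu_{n+k}(w)/\Jsu_k(w)$, it follows that
$$
K^{-2}\le\frac{\Jsu_n(z)}{\lsu(a)^n}\le K^2\qquad\text{for all }n\ge0.
$$
The leaf $\Wwu(a)$ is dense and each $\Jsu_n$ is continuous, so this
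holds for every $z\in\TTT$. For periodic $z$, taking $n$-th roots and
letting $n\to\infty$ gives $\lsu(z)=\lsu(a)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_ac}]
Let $\bar\lambda$ be the common value of $\lsu$. The Livshits Theorem,
applied to $\log(\Jsu_1/\bar\lambda)$, gives
$\Jsu_n\asymp\bar\lambda^n$.

The interiors of the cubes $X=x\oplus[0,1)^3$ cover $\TTT$, so it is
enough to study one such cube. It is made of central plaques $\Pl(q)$,
$q\in T$, of span $1$. We compare $m|_X$ with the measure
$$
\eta(E)=\int_T\frac{|E\cap\Pl(q)|}{|\Pl(q)|}\,d\hat m(q).
$$
Divide the three edges of $[0,1)^3$ into $\lceil\nu^{-n}\rceil$,
$\lceil\mu^n\rceil$ and $\lceil\lambda^n\rceil$ equal half-open
intervals. This cuts $X$ into \emph{cells}. The cells that meet a given
plaque form a \emph{column}, which is itself a union of plaques.

Let $R$ be a cell and $\Pl$ a plaque of the same column $Z$. Then
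$f^{-n}R$ is a $2n$-box and $f^{-n}(R\cap\Pl)$ is one of its fibers. By
invariance of $m$ and~\eqref{box},
$$
m(R)\asymp\bar\lambda^{-2n}\,|f^{-n}(R\cap\Pl)|.
$$
Summing over the cells of $Z$ gives
$m(Z)\asymp\bar\lambda^{-2n}|f^{-n}\Pl|$. We divide and
use~\eqref{ratio}:
$$
\frac{m(R)}{m(Z)}\asymp\frac{|R\cap\Pl|}{|\Pl|}.
$$
Integrate this over the plaques of $Z$, whose total $\hat m$-measure is
$m(Z)$. The result is $m(R)\asymp\eta(R)$, uniformly in $n$ and $R$.

The diameters of the cells tend to zero as $n\to\infty$. Hence
$\int_X\psi\,dm\asymp\int\psi\,d\eta$ for every positive continuous
function $\psi$ on $\TTT$, with constants independent of $\psi$.
Therefore $m|_X=\rho\,\eta$ for a Borel function $\rho\asymp1$. By
uniqueness of the disintegration, $m_q$ has density $\rho/|\Pl(q)|$ with
respect to length for $\hat m$-almost every $q$.
\end{proof}

This completes the proof of Theorem~A.

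\begin{remark}
To see that $\bar\lambda=\lambda$, cut $X$ as above but leave the first
edge undivided. The cells are now $n$-boxes. By~\eqref{box}, each of the
$\lceil\lambda^n\rceil$ columns has volume $\asymp\bar\lambda^{-n}$.
Thus $m(X)\asymp(\lambda/\bar\lambda)^n$ for all $n$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop_lines}]
Lift $h$ to a homeomorphism $\tilde h$ of $\mathbb R^3$. It stays at
bounded distance from the identity, and
$\tilde f=\tilde h^{-1}\circ L\circ\tilde h$ is a lift of $f$. For
$x,y\in\mathbb R^3$ and $v=\tilde h(y)-\tilde h(x)$ we therefore have
$$
|\tilde f^ny-\tilde f^nx|=|L^nv|+O(1),\qquad n\in\mathbb Z.
$$

First take distinct points $x,y$ on one strong unstable leaf. By
quasi-isometry, the left side is at least a constant times $\lambda_-^n$
for large $n$. The right side is $O(\lambda^n)$. Hence
$\mu_+<\lambda_-\le\lambda$.

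Next take $x,y$ on one central leaf. As $n\to+\infty$ the left side is
$O(\mu_+^n)=o(\lambda^n)$, so $v$ has no $e_3$-component. As
$n\to-\infty$ it is bounded, because $E^{wu}$ lies in the unstable
bundle, so $v$ has no $e_1$-component.

Thus $\tilde h$ maps each lifted central leaf into a line parallel to
$e_2$. Being continuous and injective, it maps the leaf homeomorphically
onto an open interval of that line. Since $\tilde h$ is a bijection,
each such line is a disjoint union of these intervals. By connectedness
there is only one of them. Projecting to $\TTT$ finishes the proof.
\end{proof}

\end{document}
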